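\documentclass[11pt]{article}
\usepackage{amsthm,amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\usepackage[shortlabels]{enumitem}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{claim}{Claim}
\newtheorem{problem}{Problem}
\newcommand{\cS}{\mathcal{S}}

\title{Maximum spectral radius of uniform hypergraphs without a tight tree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Nikiforov conjectured in 2010 the exact spectral radius that forces a large graph to contain all trees on $2k+2$ vertices, and the one that forces all trees on $2k+3$ vertices. Cioab\u{a}, Desai and Tait proved this spectral Erd\H{o}s--S\'os conjecture. We prove the analogue of both statements for tight trees in $r$-uniform hypergraphs, for every $r\ge3$. For trees on $r(k+1)$ vertices, the unique extremal hypergraph of large order consists of all $r$-sets that meet a fixed $k$-set. For trees on $r(k+1)+1$ vertices, the extremal hypergraphs have in addition a cone over a partial Steiner system. We also find the asymptotic maximum spectral radius of a $T$-free hypergraph for every tight tree $T$ whose edges have no common vertex.
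\end{abstract}

\section{Introduction}

We identify an $r$-uniform hypergraph, or \emph{$r$-graph}, with its set of edges. An $r$-graph is a \emph{tight tree} if its edges can be listed as $e_1,\dots,e_\ell$ so that each $e_i$ with $i\ge2$ consists of a new vertex $v_i$ and $r-1$ vertices of one earlier edge. For $r=2$ these are the ordinary trees. The basic example is the \emph{tight path}, whose edges are the sets of $r$ consecutive vertices in a linear order. Kalai conjectured (see \cite{FF}) that an $n$-vertex $r$-graph avoiding some tight tree with $\ell$ edges has at most $\frac{\ell-1}{r}\binom{n}{r-1}$ edges. The case $r=2$ is the Erd\H{o}s--S\'os conjecture. Both were settled in 2026, with proofs found by GPT-6 Astra; see Mubayi and Verstra\"ete \cite{MV} and Frederickson \cite{Fre}.

The spectral version of the problem for graphs is due to Nikiforov \cite{Nik}. Let $S_{n,k}$ be the join of $K_k$ with $n-k$ independent vertices, and let $S^+_{n,k}$ be this graph with one more edge. He conjectured that for large $n$, every other $n$-vertex graph with spectral radius at least that of $S_{n,k}$ contains all trees on $2k+2$ vertices, and that the same holds for $S^+_{n,k}$ and trees on $2k+3$ vertices. Cioab\u{a}, Desai and Tait \cite{CDT} proved both statements. Byrne, Desai and Tait \cite{BDT} later gave a general theorem for forbidden graphs with linear Tur\'an number.

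Much less is known for hypergraphs. Keevash, Lenz and Mubayi \cite{KLM} gave criteria that turn strong stability theorems for the number of edges into spectral theorems, and these have been extended for nondegenerate problems \cite{ZLF}. Among sparse classes, the maximum spectral radius is known for outerplanar $3$-graphs, by Ellingham, Lu and Wang \cite{ELW}, and for planar $3$-graphs, by Liu and O \cite{LO}. Kang, Lu, Yuan and Zhou \cite{KLYZ} determined it for $r$-graphs with bounded matching number (see also \cite{XF}), and Feng, Lu and Wu \cite{FLW} for $r$-graphs with no long Berge cycle. As far as we know, the problem for tight trees has been open for every $r\ge3$, even for tight paths and even asymptotically. It does not reduce to the edge problem: Kalai's bound is attained by regular hypergraphs built from designs, whose spectral radius has a smaller order of magnitude than the maximum.

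In this paper, we prove both parts of Nikiforov's conjecture in every uniformity. We first recall the definition of the spectral radius. For a nonnegative vector $x$ indexed by the vertices, the \emph{weight} of a set $e$ is $x^e=\prod_{v\in e}x_v$, and the weight of a family $H$ is $w_H(x)=\sum_{e\in H}x^e$. Call $x$ a \emph{unit vector} if $x\ge0$ and $\sum_v x_v^r=1$. The spectral radius of the adjacency tensor \cite{CD} of an $r$-graph $H$ is, by \cite{Qi},
\[
\lambda(H)=\max\{r\,w_H(x): x \text{ is a unit vector}\}.
\]
Every maximizing vector satisfies the \emph{eigenequation}
\begin{equation}\label{eq:eigen}
\lambda(H)\,x_v^r=\sum_{e\in H,\ v\in e}x^e\qquad\text{for every vertex } v.
\end{equation}
If $H$ is connected, the maximizing vector is unique and positive \cite{FGH}, and we call it the \emph{Perron vector}. In that case every proper subgraph of $H$ has smaller spectral radius.

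From now on, $S_{n,k}$ denotes the $r$-graph of all $r$-subsets of an $n$-set that meet a fixed $k$-set $S$, and $U$ denotes the complement of $S$. An $s$-graph is \emph{thin} if no two of its edges share $s-1$ vertices. Let $\cS^+_{n,k}$ be the family of $r$-graphs $S_{n,k}\cup X$, where $X$ is a thin $r$-graph on $U$ all of whose edges contain one vertex $u$. Equivalently, the \emph{link} $\{e\setminus\{u\}:e\in X\}$ is a partial Steiner system: it covers each $(r-2)$-subset of $U\setminus\{u\}$ at most once. It is a \emph{Steiner system} if it covers each exactly once. Let $\lambda^+_{n,k}$ be the largest spectral radius of a member of $\cS^+_{n,k}$. For $r=2$ these definitions give Nikiforov's two graphs. Our main theorem is the following.

\begin{theorem}\label{thm:main}
Fix $r\ge3$ and $k\ge1$, let $n$ be large enough, and let $H$ be an $n$-vertex $r$-graph.
\begin{enumerate}[(a)]
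\item If $\lambda(H)\ge\lambda(S_{n,k})$, then $H$ contains every tight tree on $r(k+1)$ vertices, unless $H\cong S_{n,k}$.
\item If $\lambda(H)\ge\lambda^+_{n,k}$, then $H$ contains every tight tree on $r(k+1)+1$ vertices, unless $H$ is isomorphic to a member of $\cS^+_{n,k}$.
\item For $r=3$, a member of $\cS^+_{n,k}$ attains $\lambda^+_{n,k}$ if and only if its link is a maximum matching. For any $r\ge3$, if some member has a Steiner system as its link, then exactly the members of this kind attain $\lambda^+_{n,k}$.
\end{enumerate}
The exceptional hypergraphs in (a) and (b) contain no tight path of the stated order.
\end{theorem}

By Keevash's theorem \cite{Kee}, the Steiner systems in (c) exist for all large $n$ that satisfy the natural divisibility conditions. A tight path on $r(k+1)$ vertices has $k+1$ disjoint edges, so (a) strengthens the main theorem of \cite{KLYZ}.

We also treat a single tree. The vertices of a tight tree split uniquely into $r$ \emph{classes} so that each edge meets each class once. A \emph{leaf} is a vertex of degree one. Put
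\[
\gamma_k=\frac{(k(r-1))^{(r-1)/r}}{(r-1)!}.
\]

\begin{theorem}\label{thm:one}
Let $r\ge3$, and let $T$ be an $r$-uniform tight tree whose smallest class has $k+1\ge2$ vertices. The maximum spectral radius of an $n$-vertex $T$-free $r$-graph is $(\gamma_k+o(1))\,n^{(r-1)^2/r}$. If some class of size $k+1$ contains a leaf, then for large enough $n$ every such $r$-graph $H$ satisfies $\lambda(H)\le\lambda(S_{n,k})$, with equality only if $H\cong S_{n,k}$.
\end{theorem}

Our approach comes from \cite{ELW}, which develops the method of Tait and Tobin \cite{TT} for tensors. There one first finds a vertex of almost full degree. A second use of the eigenequation shows that all other entries are small. An edge avoiding that vertex then weighs much less than an edge through it, and exchanging the two increases the spectral radius. In our setting a single exchange may create the forbidden tree. We therefore make all exchanges at once, and control the large entries by summing their eigenequations (Lemma~\ref{lem:exchange}). It then remains to show that all but a thin family of the unwanted edges can be charged to missing edges. Two further tools are borrowed. Truncating at a bounded number of largest entries, with the help of a bounded assignment of edges, is used for Berge cycles in \cite{FLW}. Deleting edges at sets of small codegree is standard in Tur\'an problems for hypertrees \cite{FF,KMV}.

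Theorem~\ref{thm:one} gives the asymptotic threshold for containing all tight trees on $t$ vertices, for every $t\ge 2r$. Theorem~\ref{thm:main} gives the exact threshold when $t\equiv0,1\pmod r$. The other residues have no counterpart in graphs, and we leave them open. New constructions are needed there. For example, when $r=3$, adding a Steiner triple system on $U$ to $S_{n,1}$ creates no tight path on $8$ vertices.

\begin{problem}
For $2\le j\le r-1$ and large $n$, determine the exact spectral radius that forces all tight trees on $r(k+1)+j$ vertices.
\end{problem}

\section{Proof of Theorem \ref{thm:one}}

Throughout, $r\ge3$, $k$ and the tree $T$ are fixed, $t=|V(T)|$, and $n\to\infty$. Implied constants depend only on $r$, $k$ and $T$. Set
\[
y=n^{-1/r},\qquad L=ny=y^{1-r}.
\]
By H\"older's inequality, the entries of a unit vector sum to at most $L$. Hence the $j$-sets have total weight at most $L^j$. The \emph{shadow} $\partial G$ of an $s$-graph $G$ is the family of $(s-1)$-subsets of its edges, and $\Delta(G)$ is the maximum vertex degree.

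In the listing of $T$, join each $e_i$ with $i\ge2$ to an earlier edge containing $e_i\setminus\{v_i\}$, called its \emph{parent}. This gives a tree $J$ whose nodes are the edges of $T$. The edges through any one vertex form a subtree of $J$. Consequently each end node of $J$ contains a leaf of $T$. It follows that a vertex lying in all \emph{leaf edges} (edges containing a leaf) lies in all edges of $T$. Deleting one class from all edges of $T$ leaves an $(r-1)$-uniform tight tree.

Suppose $X$ is a thin $r$-graph on $U$. An edge of $X$ through $v$ is determined by $v$ and any $r-2$ of its other vertices. So for every unit vector $x$,
\begin{equation}\label{eq:deg}
\sum_{e\in S_{n,k}\cup X,\ v\in e}x^e\le (k+1)\,x_vL^{r-2}\qquad(v\in U).
\end{equation}
In the same way, $\lambda(S_{n,k}\cup X)\le r(k+1)L^{r-1}$.

\begin{lemma}\label{lem:lower}
Let $k\ge1$, and let $K_{n,k}$ consist of the $r$-sets that meet $S$ exactly once. Then $\lambda(S_{n,k})\ge\lambda(K_{n,k})\ge(\gamma_k-o(1))L^{r-1}$. Moreover, for every thin $r$-graph $X$ on $U$,
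\[
\lambda(S_{n,k}\cup X)-\lambda(S_{n,k})=\Theta(|X|/n).
\]
\end{lemma}

\begin{proof}
For the first statement, use the unit vector with entries $(kr)^{-1/r}$ on $S$ and $\big(\frac{r-1}{r(n-k)}\big)^{1/r}$ on $U$.

The Perron vector of $S_{n,k}$ takes a constant value $\beta$ on $U$. Since $\lambda(S_{n,k})\le rk(k+n\beta)^{r-1}$, we have $\beta=\Omega(y)$. Using this vector on $S_{n,k}\cup X$ shows that the difference is $\Omega(|X|/n)$.

Now let $x$ be the Perron vector of $S_{n,k}\cup X$. By \eqref{eq:eigen} and \eqref{eq:deg}, each $v\in U$ has $x_v^{r-1}=O(1/L)$, that is, $x_v=O(y)$. So the difference is at most $r\,w_X(x)=O(|X|/n)$.
\end{proof}

\begin{lemma}\label{lem:assign}
Let $s\ge2$, and let $G$ be an $s$-graph avoiding some tight tree with at most $t$ vertices. If $G$ is nonempty, then some set in $\partial G$ lies in fewer than $t$ edges. Moreover, each edge $e$ can be assigned an $(s-1)$-subset $f(e)$ so that no set is assigned more than $t$ times. In particular, $|G|\le t|\partial G|$, and $w_G(x)\le t\,L^{s-1}\max_v x_v$ for every unit vector $x$, where the maximum is over vertices covered by $G$.
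\end{lemma}

\begin{proof}
If every set in $\partial G$ lay in at least $t$ edges, we could embed the tree greedily, one new vertex at a time. So some set lies in fewer than $t$ edges. Assign it to those edges, delete them, and repeat.
\end{proof}

The next lemma finds $k$ vertices with large entries.

\begin{lemma}\label{lem:hubs}
Suppose $T$ has a class of size $k+1$, where $k\ge0$. Let $H$ be a $T$-free $r$-graph on $[n]$, with maximizing vector $x_1\ge\dots\ge x_n$. Then $\lambda(H)\le(\gamma_k+o(1))L^{r-1}$. If $k\ge1$ and $\lambda(H)\ge\lambda(S_{n,k})$, then
\[
x_k=\Omega(1),\qquad x_{k+1}=o(1),\qquad \sum_{v>k}x_v=\Omega(L).
\]
\end{lemma}

\begin{proof}
Put $h=x_1+\dots+x_k$ and $\sigma=\sum_{v>k}x_v$, and fix an integer $N>k$. We have $x_{N+1}\le N^{-1/r}$. So by Lemma~\ref{lem:assign}, the edges disjoint from $[N]$ weigh at most $tN^{-1/r}L^{r-1}$. The edges with two or more vertices in $[N]$ weigh at most $N^2L^{r-2}$.

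Every other edge has the form $f\cup\{a\}$ with $a\in[N]$ and $f\cap[N]=\emptyset$. Fix a $(k+1)$-set $Q\subseteq[N]$. The sets $f$ that form an edge with every $a\in Q$ avoid the tight tree obtained from $T$ by deleting its class of size $k+1$. By Lemma~\ref{lem:assign}, they weigh at most $tL^{r-2}$. Hence the sets $f$ with more than $k$ choices of $a$ contribute at most $N2^NtL^{r-2}$ to $w_H(x)$. Each remaining $f$ contributes at most $hx^f$. Since $N$ can be taken arbitrarily large,
\[
\lambda(H)\le \frac{r\,h\,\sigma^{r-1}}{(r-1)!}+o(L^{r-1}).
\]

Let $\theta=\sum_{v\le k}x_v^r$. H\"older's inequality gives $h\le k^{1-1/r}\theta^{1/r}$ and $\sigma\le L(1-\theta)^{1/r}$. Also $\theta(1-\theta)^{r-1}\le(r-1)^{r-1}/r^r$, with equality only at $\theta=1/r$. This proves the upper bound.

If $k\ge1$ and $\lambda(H)\ge\lambda(S_{n,k})$, then by Lemma~\ref{lem:lower} all three inequalities are asymptotically tight. Thus $\theta\to1/r$, each of $x_1,\dots,x_k$ tends to $(kr)^{-1/r}$, and $\sigma/L\to(1-1/r)^{1/r}$. Finally, $\sigma\le1+L(1-\theta-x_{k+1}^r)^{1/r}$ forces $x_{k+1}\to0$.
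\end{proof}

For the next two lemmas we use the following setting. The tree $T$ has a class of size $k+1\ge2$. The $r$-graph $H$ is $T$-free, and $\lambda=\lambda(H)\ge\lambda(S_{n,k})$. The vector $x$ is as in Lemma~\ref{lem:hubs}, and we place $S_{n,k}$ on $V(H)$ with $S=[k]$. The sets of \emph{missing} and \emph{extra} edges are
\[
M=S_{n,k}\setminus H,\qquad X=H\setminus S_{n,k}.
\]

\begin{lemma}\label{lem:exchange}
If $X_0\subseteq X$ is thin and $|X\setminus X_0|=O(|M|)$, then
\[
\lambda\le\lambda(S_{n,k}\cup X_0)-\Omega(y^{r-1}|M|).
\]
\end{lemma}

\begin{proof}
Write $G=S_{n,k}\cup X_0$ and $Y=X\setminus X_0$, so that
\begin{equation}\label{eq:split}
\lambda=r\,w_G(x)-r\,w_M(x)+r\,w_Y(x).
\end{equation}

We first bound $w_Y(x)$. Choose a constant $K$ with $(k+1)K^{1-r}L^{r-1}\le\lambda/2$, and let $B=\{v\in U:x_v>Ky\}$. For $v\in B$ we have $x_v\le K^{1-r}Lx_v^r$. So \eqref{eq:eigen} and \eqref{eq:deg} give
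\[
\lambda x_v^r\le\frac{\lambda}{2}x_v^r+\sum_{e\in Y,\ v\in e}x^e .
\]
Summing over $B$ yields $\sum_{v\in B}x_v^r\le2r\,w_Y(x)/\lambda$, and therefore
\begin{equation}\label{eq:heavy}
L^{r-2}\sum_{v\in B}x_v=O(w_Y(x)).
\end{equation}
An edge of $Y$ with at most one vertex in $B$ weighs at most $x_{k+1}(Ky)^{r-1}$. For any other edge $e\in Y$, the set $f(e)$ from Lemma~\ref{lem:assign} meets $B$, and $x^e\le x_{k+1}x^{f(e)}$. Hence
\[
w_Y(x)\le x_{k+1}(Ky)^{r-1}|Y|+t\,x_{k+1}L^{r-2}\sum_{v\in B}x_v .
\]
Since $x_{k+1}=o(1)$, \eqref{eq:heavy} shows that the last term is $o(w_Y(x))$. We conclude that
\begin{equation}\label{eq:wY}
w_Y(x)=o(y^{r-1}|M|).
\end{equation}

Next we account for the missing edges. Let $\rho>0$ be a small constant, and let $Z=\{v\in U:x_v<\rho y\}$. Obtain $x'$ from $x$ by adding $\rho y$ to each entry in $Z$. Put $\sigma=\sum_{v\in U}x_v$. For $v\in U$, the edges through $v$ that meet $S$ exactly in the vertex $1$ show that
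\[
\frac{\partial w_G}{\partial x_v}(x)\ge \frac{x_1(\sigma-r)^{r-2}}{(r-2)!}\ge c_1L^{r-2},
\]
where $c_1>0$ is a constant given by Lemma~\ref{lem:hubs}. The polynomial $w_G$ has nonnegative coefficients, so
\[
r\,w_G(x)+rc_1\rho\,|Z|\,yL^{r-2}\le r\,w_G(x')\le\lambda(G)\Big(1+\frac{(2\rho)^r|Z|}{n}\Big).
\]
Here $\lambda(G)/n\le r(k+1)yL^{r-2}$, and $yL^{r-2}=y^{r-1}n^{r-2}$. Fixing $\rho$ small enough, we get
\begin{equation}\label{eq:deficit}
r\,w_G(x)\le\lambda(G)-\Omega(y^{r-1}n^{r-2}|Z|).
\end{equation}
At most $kn^{r-2}|Z|$ missing edges meet $Z$. Each of the others weighs at least $x_k(\rho y)^{r-1}=\Omega(y^{r-1})$. With \eqref{eq:deficit}, this gives
\[
r\,w_G(x)-r\,w_M(x)\le\lambda(G)-\Omega(y^{r-1}|M|).
\]
Substituting this and \eqref{eq:wY} into \eqref{eq:split} proves the lemma.
\end{proof}

To apply Lemma~\ref{lem:exchange}, we need to embed $T$ while avoiding $M$. For $j\in\{1,2\}$, let
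\[
M_j=\{e\setminus S: e\in M,\ |e\cap S|=j\}.
\]
Put $\eta=1/(4t\,r!)$. A set $g\subseteq U$ with $|g|\le r-j$ is \emph{$j$-bad} if it lies in at least $\eta n^{r-j-|g|}$ members of $M_j$. It is \emph{$j$-good} if none of its subsets, including $\emptyset$ and $g$ itself, is $j$-bad. There are at most $\binom{r-j}{b}|M|/(\eta n^{r-j-b})$ sets of size $b$ that are $j$-bad. Each lies in at most $n^{r-j-b}$ sets of size $r-j$. Therefore
\begin{equation}\label{eq:count}
\text{only $O(|M|)$ of the $(r-j)$-subsets of $U$ are not $j$-good.}
\end{equation}
We write \emph{good} for $1$-good. Let $D$ be the family of $(r-1)$-subsets of $U$ that are not good, so that $|D|=O(|M|)$.

\begin{lemma}\label{lem:embed}
Let $W\subseteq V(T)$ have at most $k$ vertices and meet each edge of $T$ at most twice. Let $R$ be the union of the edges of $T$ that miss $W$. Then there is no injection $\phi:R\to U$ such that
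\begin{enumerate}[(i)]
\item $\phi$ maps every edge that misses $W$ to an edge of $H$, and
\item $\phi(\tau\cap R)$ is $j$-good for every edge $\tau\in T$ with $|\tau\cap W|=j\ge1$.
\end{enumerate}
\end{lemma}

\begin{proof}
Suppose that $\phi$ exists. Map $W$ injectively into $S$, and map the vertices outside $W\cup R$ to independent uniformly random vertices of $U$. The resulting map is injective with probability $1-o(1)$.

Let $|\tau\cap W|=j\ge1$, and let $d=r-j-|\tau\cap R|$. Fewer than $\eta n^d$ members of $M_j$ contain $\phi(\tau\cap R)$. So $\tau\setminus W$ is mapped onto a member of $M_j$ with probability at most $d!\,\eta n^d/(n-k)^d\le 2\,r!\,\eta$. The tree has at most $t$ edges, so these probabilities sum to at most $1/2$. Some outcome is therefore a copy of $T$ in $H$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:one}]
The asymptotic upper bound is in Lemma~\ref{lem:hubs}. For the lower bound, consider a set that meets each edge of $T$ exactly once. Adjacent nodes of $J$ differ in two vertices of the same class, so this set lies in one class. It meets all edges, so it is the whole class and has more than $k$ vertices. Thus $K_{n,k}$ is $T$-free, and Lemma~\ref{lem:lower} applies.

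Now suppose that a class $A$ of size $k+1$ contains a leaf $a$, with edge $\tau_a$. Let $H$ be $T$-free with $\lambda(H)\ge\lambda(S_{n,k})$. Take $W=A\setminus\{a\}$, so that $R=\tau_a$. Every other edge of $T$ meets $W$ once, and meets $R$ inside $\tau_a\setminus\{a\}$. By Lemma~\ref{lem:embed}, no edge of $X$ has a good $(r-1)$-subset. Hence $\partial X\subseteq D$, and Lemma~\ref{lem:assign} gives $|X|\le t|D|=O(|M|)$. Lemma~\ref{lem:exchange} with $X_0=\emptyset$ now forces $M=\emptyset$. Then $X=\emptyset$ as well, and $H=S_{n,k}$.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}

For part (b) we have to place two leaf edges of $T$ at the same time. Other edges of $T$ may then contain vertices from both, so it is not enough for each of the two images to have good subsets. The next lemma deals with this.

Let $E$ be a family of $q$-sets. Two disjoint $(q+1)$-sets are \emph{$E$-linked} if they can be ordered as $a_1,\dots,a_{q+1}$ and $b_1,\dots,b_{q+1}$ so that
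\[
\{a_1,\dots,a_s\}\cup\{b_1,\dots,b_{q-s}\}\notin E\qquad\text{for all } 0\le s\le q.
\]
We use one consequence of the Kruskal--Katona theorem \cite[Problem 13.31]{Lov}: for $s\ge2$, every $s$-graph $F$ satisfies $|F|\le|\partial F|^{s/(s-1)}$.

\begin{lemma}\label{lem:link}
Fix $q\ge1$. If $G$ is a thin $(q+1)$-graph in which no two edges are $E$-linked, then $|G|=O(|E|+\Delta(G))$, where the implied constant depends only on $q$.
\end{lemma}

\begin{proof}
Write $|G|=Q^q>0$, and let $K\ge1$ be a large constant. For $0\le s\le q$, call an $s$-set \emph{light} if it lies in at most $KQ^{q-s}$ edges, and \emph{heavy} otherwise. The empty set is light. All $q$-sets are light, since $G$ is thin. For $2\le s\le q$, call a light $s$-set \emph{stuck} if all its $(s-1)$-subsets are heavy.

There are at most $2^{q+1}Q^{s-1}/K$ heavy $(s-1)$-sets. By the Kruskal--Katona bound, there are at most $4^{q+1}K^{-1-1/q}Q^s$ stuck $s$-sets. Stuck sets are light, so at most $q\,4^{q+1}K^{-1/q}|G|$ edges contain one. Fix $K$ so that this is at most $|G|/2$. In each remaining edge, start from any $q$-subset and pass repeatedly to a light subset with one vertex fewer. This orders the edge so that all its proper initial segments are light.

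There are at least $|G|^2/4$ ordered pairs of these ordered edges. At most $(q+1)\Delta(G)|G|$ of the pairs intersect. In every other pair, some member of $E$ is the union of an initial segment of size $s$ of the first edge and one of size $q-s$ of the second. A given member of $E$ splits in $2^q$ ways, and each splitting accounts for at most $KQ^{q-s}\cdot KQ^{s}=K^2|G|$ pairs. Hence
\[
|G|/4\le(q+1)\Delta(G)+2^qK^2|E|.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
We first check the last sentence of the theorem. The hypergraph $S_{n,k}$ has no $k+1$ disjoint edges, so it has no tight path on $r(k+1)$ vertices. Consider a tight path on $r(k+1)+1$ vertices in $S_{n,k}\cup X$. Removing the vertices of $S$ leaves at least $(r-1)(k+1)+2$ vertices, in at most $k+1$ intervals. So either some interval has at least $r+1$ vertices, or two intervals have $r$ vertices each. Then $X$ has two edges that share $r-1$ vertices or are disjoint. Neither happens for a member of $\cS^+_{n,k}$.

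\medskip
\noindent\emph{Part (a).} There are finitely many tight trees of a given order, so we may fix $T$. Let $H$ be $T$-free with $\lambda(H)\ge\lambda(S_{n,k})$. If $T$ had a class of size at most $k$, Lemma~\ref{lem:hubs} would give $\lambda(H)\le(\gamma_{k-1}+o(1))L^{r-1}$, contrary to Lemma~\ref{lem:lower}. So all classes have size $k+1$. One of them contains a leaf, and Theorem~\ref{thm:one} gives $H\cong S_{n,k}$.

\medskip
\noindent\emph{Part (b).} A maximal thin family of $r$-subsets of $U$ through a fixed vertex has $\Omega(n^{r-2})$ edges, since each chosen edge excludes $O(n)$ others. By Lemma~\ref{lem:lower},
\begin{equation}\label{eq:plus}
\lambda^+_{n,k}\ge\lambda(S_{n,k})+\Omega(n^{r-3}).
\end{equation}
Let $T$ have $r(k+1)+1$ vertices, and let $H$ be $T$-free with $\lambda(H)\ge\lambda^+_{n,k}$. As in (a), every class has at least $k+1$ vertices. So one class $C$ has $k+2$ vertices and the others have $k+1$. By Theorem~\ref{thm:one} and \eqref{eq:plus}, all leaves lie in $C$. We keep the notation $S$, $U$, $M$, $X$ and $D$ from Section 2.

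Starting from $X$, repeat the following step for as long as possible: if a set in $D$ lies in at least one but fewer than $t$ remaining edges, delete those edges. Let $X_0$ be what is left. Then $|X\setminus X_0|\le t|D|=O(|M|)$.

\begin{claim}\label{cl:thin}
Every set in $\partial X_0$ is good, and $X_0$ is thin.
\end{claim}

\begin{proof}[Proof of Claim \ref{cl:thin}]
Every class has at least two vertices, so in the listing of $T$ some new vertex $v_i$ lies outside $C$. Take the last such $i$. Put $a=v_i$, and write $e_i=\pi\cup\{c_0\}$ with $c_0\in C$. Each later edge has its new vertex in $C$. That vertex is therefore a leaf, and the edge agrees with its parent outside $C$. So the edges through $a$ are
\[
\pi\cup\{c_0\},\ \pi\cup\{c_1\},\ \dots,\ \pi\cup\{c_p\},
\]
where $c_1,\dots,c_p$ are leaves. Since $a$ is not a leaf, $p\ge1$.

Let $W$ be the class of $a$ with $a$ removed. Then $R=\pi\cup\{c_0,\dots,c_p\}$, and every edge not through $a$ meets $R$ inside $e_i\setminus\{a\}$. By Lemma~\ref{lem:embed}, the following configuration does not occur:
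\begin{quote}
$(*)$\quad an $(r-1)$-set $f$ lies in at least $p+1$ edges of $X$, and one of these edges has a good $(r-1)$-subset $f'\ne f$.
\end{quote}
Indeed, we could otherwise map $\pi$ onto $f$ and $e_i\setminus\{a\}$ onto $f'$, and send $c_1,\dots,c_p$ to the other edges through $f$.

Let $X_1$ consist of the edges of $X_0$ that contain a member of $D$. Each member of $D\cap\partial X_0$ lies in at least $t\ge p+1$ edges of $X_1$. Since $(*)$ does not occur, $\partial X_1\subseteq D$. So every set in $\partial X_1$ lies in at least $t$ edges of $X_1$. By Lemma~\ref{lem:assign}, $X_1$ is empty. This proves the first statement.

Now suppose two edges of $X_0$ share an $(r-1)$-set $f$. If $p=1$, this is an instance of $(*)$. If $p\ge2$, take $W=C\setminus\{c_1,c_2\}$ instead. Map $\pi\cup\{c_1\}$ and $\pi\cup\{c_2\}$ to the two edges, with $\pi$ going onto $f$. Every other edge of $T$ meets $R$ inside $\pi$, and $f$ is good. This contradicts Lemma~\ref{lem:embed}.
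\end{proof}

Lemmas~\ref{lem:exchange} and~\ref{lem:lower} now give
\[
\lambda^+_{n,k}\le\lambda(H)\le\lambda(S_{n,k})+O(|X_0|/n)-\Omega(y^{r-1}|M|).
\]
Comparing with \eqref{eq:plus} and using $y^r=1/n$, we obtain
\begin{equation}\label{eq:sizes}
|X_0|=\Omega(n^{r-2}),\qquad |M|=O(y|X_0|)=o(|X_0|).
\end{equation}

For $I\subseteq U$, let $X_I=\{e\setminus I:I\subseteq e\in X_0\}$ and $D_I=\{f\setminus I:I\subseteq f\in D\}$.

\begin{claim}\label{cl:link}
Suppose two leaf edges of $T$ share exactly $i\le r-2$ vertices. Then for every $i$-set $I\subseteq U$, no two edges of $X_I$ are $D_I$-linked. Consequently $|X_I|=O(|D_I|+\Delta(X_I))$.
\end{claim}

\begin{proof}[Proof of Claim \ref{cl:link}]
Let the two leaf edges be $\pi\cup\{c\}$ and $\pi'\cup\{c'\}$, where $c,c'\in C$ are leaves. Put $q=r-1-i$. Follow the path in $J$ from the first edge to the second. By the subtree property, every edge $\tau$ on this path contains $\pi\cap\pi'$, the sets $\tau\cap\pi$ decrease, and the sets $\tau\cap\pi'$ increase. Order $\pi\setminus\pi'$ and $\pi'\setminus\pi$ so that all these edges meet them in initial segments. Each $\tau$ has a vertex in $C$, so its two segments have total size at most $q$. If $\tau$ is not on the path, then $\tau\cap(\pi\cup\pi')$ is contained in the nearest edge on the path, again by the subtree property.

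Thus, for every $\tau\in T$, there is an $s$ such that $\tau\cap(\pi\cup\pi')$ lies in the union of $\pi\cap\pi'$, the first $s$ vertices of $\pi\setminus\pi'$, and the first $q-s$ vertices of $\pi'\setminus\pi$.

Suppose $(a_1,\dots,a_{q+1})$ and $(b_1,\dots,b_{q+1})$ are $D_I$-linked edges of $X_I$. Map $\pi\cap\pi'$ onto $I$. Map $\pi\setminus\pi'$ in order to $a_1,\dots,a_q$, and $\pi'\setminus\pi$ in order to $b_1,\dots,b_q$. Map $c$ to $a_{q+1}$ and $c'$ to $b_{q+1}$. With $W=C\setminus\{c,c'\}$, this contradicts Lemma~\ref{lem:embed}. The last statement follows from Lemma~\ref{lem:link}, because $X_I$ is thin.
\end{proof}

\begin{claim}\label{cl:disjoint}
The tree $T$ has two disjoint leaf edges.
\end{claim}

\begin{proof}[Proof of Claim \ref{cl:disjoint}]
Suppose not. No vertex lies in all edges of $T$, so no vertex lies in all leaf edges. Hence there are leaf edges $\pi\cup\{c\}$ and $\pi'\cup\{c'\}$, with leaves $c,c'$, such that $\pi\ne\pi'$. They share $i$ vertices, where $1\le i\le r-2$. Choose $z\in\pi\cap\pi'$, and choose a third leaf edge $\pi''\cup\{c''\}$ that avoids $z$.

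Let $F$ be the family of $(r-2)$-subsets of edges of $X_0$. Fix an $i$-set $I$ and a vertex $v\notin I$. For each $e\in X_0$ containing $I\cup\{v\}$, choose an $(r-2)$-set $g$ with $I\subseteq g\subseteq e\setminus\{v\}$. Since $X_0$ is thin, $g$ determines $e$. So $\Delta(X_I)$ is at most the number of members of $F$ that contain $I$. Summing the bound of Claim~\ref{cl:link} over all $I$ gives $|X_0|=O(|D|+|F|)$. By \eqref{eq:sizes}, $|F|=\Omega(|X_0|)$ and $|M|=o(|F|)$. By \eqref{eq:count}, some edge $e\in X_0$ therefore has a $2$-good subset $g$ of size $r-2$.

Take $W=(C\setminus\{c,c',c''\})\cup\{z\}$, which has $k$ vertices. The only edge that misses $W$ is $R=\pi''\cup\{c''\}$. Let $z''$ be the vertex of $\pi''$ in the class of $z$. Map $R$ onto $e$ so that $\pi''\setminus\{z''\}$ goes onto $g$. An edge that meets $W$ once meets $R$ inside $\pi''$, whose image is good by Claim~\ref{cl:thin}. An edge that meets $W$ twice contains $z$, so it meets $R$ inside $\pi''\setminus\{z''\}$, whose image is $2$-good. This contradicts Lemma~\ref{lem:embed}.
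\end{proof}

By Claim~\ref{cl:disjoint}, we may apply Claim~\ref{cl:link} with $I=\emptyset$. Together with \eqref{eq:sizes}, it gives a vertex $u$ that lies in $\Omega(n^{r-2})$ edges of $X_0$. Let $X_u$ be the set of these edges, and order each of them with $u$ last.

\begin{claim}\label{cl:cone}
$|X_0\setminus X_u|=O(|M|)$.
\end{claim}

\begin{proof}[Proof of Claim \ref{cl:cone}]
Since $X_0$ is thin, a set of $b\le r-1$ vertices lies in at most $n^{r-1-b}$ of its edges. Let $e=\{a_1,\dots,a_r\}\in X_0\setminus X_u$. Only $O(n^{r-3})$ edges of $X_u$ meet $e$. None of the others is $D$-linked to $e$. So each of them, say $(b_1,\dots,b_{r-1},u)$, has an index $s$ with
\[
\{a_1,\dots,a_s\}\cup\{b_1,\dots,b_{r-1-s}\}\in D .
\]
By Claim~\ref{cl:thin}, $1\le s\le r-2$. One value of $s$ serves for $\Omega(n^{r-2})$ edges of $X_u$. A given set $\{b_1,\dots,b_{r-1-s},u\}$ lies in at most $n^{s-1}$ of these edges. Hence $\{a_1,\dots,a_s\}$ lies in at least $\delta n^{r-1-s}$ members of $D$, where $\delta>0$ is a constant independent of $e$.

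For each $s$, only $O(|D|/n^{r-1-s})$ sets of size $s$ have this property, and each lies in at most $n^{r-1-s}$ edges of $X_0$. So there are $O(|D|)=O(|M|)$ choices for $e$.
\end{proof}

Now $|X\setminus X_u|=O(|M|)$, and $S_{n,k}\cup X_u$ belongs to $\cS^+_{n,k}$. Lemma~\ref{lem:exchange}, applied with $X_u$ in place of $X_0$, gives
\[
\lambda^+_{n,k}\le\lambda(H)\le\lambda^+_{n,k}-\Omega(y^{r-1}|M|).
\]
Hence $M=\emptyset$ and $X=X_u$, so $H\in\cS^+_{n,k}$. This proves (b).

\medskip
\noindent\emph{Part (c).} For $r=3$ the link is a matching on $n-k-1$ vertices. Every matching extends to a maximum one, and all maximum matchings are isomorphic. The statement follows from the strict monotonicity of $\lambda$.

For general $r$, let $G,G^*\in\cS^+_{n,k}$ have the same $S$ and $u$. Let $P$ be the link of $G$, and suppose that the link of $G^*$ is a Steiner system. Put $U'=U\setminus\{u\}$ and $m=|U'|$. Let $x$ be the Perron vector of $G$. Obtain the unit vector $x'$ from $x$ by replacing every entry on $U'$ by $\beta=(\frac1m\sum_{v\in U'}x_v^r)^{1/r}$. Maclaurin's inequality and the power mean inequality give
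\begin{equation}\label{eq:mac}
\sum_{g\subseteq U',\ |g|=j}(x^g)^\alpha\le\binom mj\beta^{\alpha j}\qquad(0<\alpha\le r).
\end{equation}
With $\alpha=1$, this shows that $w_{S_{n,k}}(x)\le w_{S_{n,k}}(x')$. With $\alpha=\frac{r-1}{r-2}$, the AM--GM inequality and \eqref{eq:mac} give
\[
\sum_{f\in P}x^f\le\frac1{r-1}\sum_{f\in P}\ \sum_{g\subset f,\ |g|=r-2}(x^g)^{\alpha}\le\frac{1}{r-1}\binom m{r-2}\beta^{r-1}.
\]
The right-hand side is the weight under $x'$ of the link of $G^*$. Since $x$ is positive, the second inequality is strict unless $P$ covers every $(r-2)$-subset of $U'$. Hence $\lambda(G)\le\lambda(G^*)$, strictly unless $P$ is a Steiner system. If $P$ is one, exchanging the roles of $G$ and $G^*$ gives equality.
\end{proof}

\end{document}
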